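\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp bounds for curved Furstenberg sets]{Sharp bounds for Furstenberg sets of curves with any number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a $(u,v)$-Furstenberg set for a $d$-parameter family of plane curves has dimension at least $\frac{d+1}{2}u+\frac vd$ when $u\le c_d\min\{v,d-v\}$. The bound is sharp for every $d$, and the range is optimal up to the value of $c_d$. For circles and sine waves it gives $2u+\frac v3$. For $d\ge4$, we disprove the natural extension of the bound to all $(u,v)$.
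\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Given $d\ge2$ and a compact interval $I$, call a nonempty family $\F\subseteq C^d(I)$ \emph{$d$-transversal} if, for some constant $K$,
\begin{equation}\label{transversal}
\|f-g\|_{C^d}\le K\sum_{j=0}^{d-1}|f^{(j)}(\xi)-g^{(j)}(\xi)|\qquad\text{for all } f,g\in\F,\ \xi\in I.
\end{equation}
For $0<u\le1$ and $0\le v\le d$, call $F\subseteq\R^2$ a \emph{$d$-parameter $(u,v)$-Furstenberg set} if there is a $d$-transversal family $\F$ of Hausdorff dimension $\dim\F\ge v$ such that $F$ meets the graph of each $f\in\F$ in a set of dimension at least $u$. The polynomials of degree less than $d$ are $d$-transversal. Locally, so is any smooth family $g(z,\cdot)$, $z\in\R^d$, with $\det(\partial_{z_i}\partial_\xi^{j-1}g)_{i,j=1}^d\ne0$. This includes circles, sine waves and cinematic curves, for which $d=3$. We prove the following.

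\begin{theorem}\label{main}
For every $d\ge2$ there is $c_d>0$ such that every $d$-parameter $(u,v)$-Furstenberg set $F$ satisfies
\begin{equation}\label{mainbound}
\dim F\ge u+\frac vd+\frac{d-1}{2}\min\{u,\ c_dv,\ c_d(d-v)\}.
\end{equation}
In particular, if $u\le c_d\min\{v,d-v\}$, then
\begin{equation}\label{sharpbound}
\dim F\ge\frac{d+1}{2}u+\frac vd,
\end{equation}
and this is best possible.
\end{theorem}

\begin{corollary}\label{circles}
If $F$ is a circular, sine wave or cinematic $(u,v)$-Furstenberg set in the sense of \cite{GHORT}, then
\[ \dim F\ge u+\frac v3+\min\{u,\ c_3v,\ c_3(3-v)\}. \]
For $u\le c_3\min\{v,3-v\}$ this equals $2u+\frac v3$, which is sharp for sine waves.
\end{corollary}

For circles and sine waves, Green, Harris, Ou, Ren and Tammen \cite[Theorem~1.1]{GHORT} obtained the lower bounds
\[ \min\{4u+v-3,\,u+1\},\qquad \min\Big\{2u+\frac{2v}3-1,\,u+1\Big\},\qquad u+\frac v3, \]
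the last being due to Liu \cite{Liu} for circles. They conjectured the bound $\min\{u+v,\frac{5u+v}3,u+1\}$. Its first branch is a theorem of F\"assler, Liu and Orponen \cite{FLO} and Zahl \cite{Zahl}, and Xie \cite{Xie} proved the last branch. Corollary~\ref{circles} improves $u+\frac v3$ for all $u>0$ and $0<v<3$, and for small $u$ it exceeds the conjectured middle branch.

For $d=2$, condition \eqref{transversal} is that of Orponen, Py\"or\"al\"a and Yi \cite{OPY}, who extended to such families the sharp theorem for lines \cite{OS,RW}. For $d\ge4$, the closest earlier result is Zahl's bound $u+\min\{u,v\}$ for smooth families \cite{Zahl}. Theorem~\ref{main} assumes nothing about the family or the fibres beyond \eqref{transversal} and their Hausdorff dimensions.

Sharpness comes from polynomials. Let
\[ B_d(u,v)=\min\Big\{1,\ \min_{1\le k\le d}\Big(\frac vk+\frac{k-1}2u\Big)\Big\}. \]

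\begin{proposition}\label{example}
For all $u$ and $v$, there is a $(u,v)$-Furstenberg set $F$ for polynomials of degree less than $d$ with $\dim F\le u+B_d(u,v)$. For $d=3$ the same holds for sine waves.
\end{proposition}

In particular \eqref{sharpbound} is false once $u>\frac{2}{d(d-1)}\min\{v,d-v\}$. The natural guess is that $\dim F\ge u+B_d(u,v)$ always holds. This would give $\dim F\ge u+1$ whenever $(d-1)u\le1$ and $v\ge d-\frac{d(d-1)}2u$. The next theorem shows that the guess is wrong for every $d\ge4$.

\begin{theorem}\label{counter}
Let $d\ge4$, $0<u<\frac1{d+1}$ and $v<d-\frac{d(d+1)}4u$. Then there is a $d$-parameter $(u,v)$-Furstenberg set $F$ with $\dim F<u+1$.
\end{theorem}

The curves in Theorem~\ref{counter} are small $C^d$ perturbations of polynomials, so the guess may still hold for polynomials themselves. We do not determine the sharp bound outside the range of \eqref{sharpbound}, optimise $c_d$, or claim that Corollary~\ref{circles} is sharp for circles.

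\subsection{Description of the approach}
We record the entropy of a random curve, seen over an interval of length $\delta^a$ with vertical accuracy $\delta^x$. Its $x$-derivative splits into $d$ parts $p_0,\dots,p_{d-1}$, one for each Taylor coefficient. With $a$ as time, submodularity of entropy makes $p_j$ the density of particles that move at speed $j$ and can only slow down. The theorem of Ren and Wang \cite{RW}, applied on very short ranges of scales, forces fast particles to be accompanied by slower ones at those times when the fibres branch. The dimension of $F$ is bounded below by counting the particles that come to rest.

The difficulty is that the fibres need not branch at all times. The importance of such gaps for lines is shown in \cite{CSWZ}. We prove that if few particles come to rest, then the branching times either have a large closure, or begin with a short cluster followed by a long gap. In the second case the particles are nearly periodic, and each period contributes the sharp amount.

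Submodular branching functions of anisotropic boxes were used for point-line incidences by Cohen, Pohoata and Zakharov \cite{CPZ}. Our equations have the form of the kinetic formulation of conservation laws \cite{LPT}, though no result from that theory is needed. Lemma~\ref{mann} is a continuous version of the density theorems of Besicovitch \cite{Bes} and Mann \cite{Mann}.

\subsection{Connection to restricted families of projections}
The discretised form of Theorem~\ref{main} gives the following.

\begin{corollary}\label{projections}
Let $\Psi:[0,1]\to\R^d$ be $C^d$, with $\det(\Psi,\Psi',\dots,\Psi^{(d-1)})$ nowhere zero. Let $E\subseteq\R^d$ be Borel with $\dim E\ge t$. If $0\le s-\frac td<\frac{d-1}2c_d\min\{t,d-t\}$, then
\[ \dim\{\xi:\dim\langle E,\Psi(\xi)\rangle\le s\}\le\frac{2}{d-1}\Big(s-\frac td\Big). \]
This is sharp for $\Psi(\xi)=(1,\xi,\dots,\xi^{d-1})$.
\end{corollary}

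The case $s=t/d$ is due to He \cite{He}. For $d=3$ the bound is $s-\frac t3$. In this range it improves the bound $\frac{3s}2-\frac t2$ conjectured in \cite{GHORT}, and matches the example in Section~5 of that paper.

\subsection{Notation}
Throughout, $n=d-1$ and $\gamma=n/2$. We write $|X|_\delta$ for the $\delta$-covering number, and $\spt$ for the essential support. A \emph{$(\delta,s,C)$-Frostman set} is a nonempty finite $\delta$-separated set $X$ with $|X\cap B_r|\le Cr^s|X|$ for every ball $B_r$ of radius $r\ge\delta$.

\subsection{Outline}
Section~\ref{transport} contains the bound for particle systems. Section~\ref{conversion} deduces the lower bounds from it, and Section~\ref{sharpness} gives the examples.

\section{Transport bounds}\label{transport}
Implicit constants in this section depend only on $d$.

\begin{definition}\label{system}
Let $\omega:[0,1]\to[0,1]$ be measurable. A \emph{transport system with rate $\omega$} consists of measurable functions $p_0,\dots,p_n:(0,1)^2\to[0,1]$ of $(a,x)$ such that
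\begin{equation}\label{T1}
m_j:=-\sum_{i\ge j}(\partial_a+i\partial_x)p_i\ \text{ is a finite positive measure}\qquad(0\le j\le n),
\end{equation}
\begin{equation}\label{T2}
p_j\ge\min\{1,p_{j+1}+\omega(a)\}\ \text{ a.e. on }\{p_{j+1}>0,\ \omega(a)>0\}\qquad(0\le j<n).
\end{equation}
\end{definition}

Since $(\partial_a+j\partial_x)p_j=m_{j+1}-m_j$ is a finite measure (with $m_d=0$), the functions $p_j(a,\cdot)$ have one-sided essential limits in $L^1$ at every time. Let $p_j^0$ be the limit at $a=0$. Put
\[ T=\frac1d\sum_{j=0}^np_j^0,\qquad U(a)=\int_0^a\omega, \]
where $\omega=0$ outside $[0,1]$.

\begin{theorem}\label{transporttheorem}
There is $c=c(d)>0$ with the following property. Let $0<u\le c\min\{\theta,1-\theta\}$. If $U(a)\ge ua$ and $\int_0^xT\ge\theta x$ for all $a,x\in[0,1]$, then
\[ \int_0^1p_0^0+\|m_1\|\ge\theta+\gamma u. \]
\end{theorem}

The proof occupies the rest of this section.

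\subsection{Reduction to two functions}
The set $\{\omega\ge u\}$ has positive measure in every neighbourhood of $0$. Hence \eqref{T2} gives
\begin{equation}\label{timezero}
p_j^0\ge\min\{1,p^0_{j+1}+u\}\quad\text{a.e. on }\{p^0_{j+1}>0\}.
\end{equation}
In particular $p_0^0\ge\dots\ge p_n^0$, and $p_0^0\ge T$.

Let $\beta$ minimise $\int_0^xT-(\theta+\gamma u)x$ on $[0,1]$. Then $\int_\beta^1p^0_0\ge(\theta+\gamma u)(1-\beta)$. We may therefore assume $\beta>0$, restrict the system to $(0,\beta)^2$, and dilate. After this,
\begin{equation}\label{twosided}
\int_0^xT\ge\theta x,\qquad\int_x^1(1-T)\ge\theta'(1-x),\qquad\theta':=1-\theta-\gamma u.
\end{equation}
Put $\sigma=\min\{\theta,\theta'\}$, so that $\sigma\sim\theta\theta'$ and $u\lesssim c\sigma$. It suffices to derive a contradiction from
\begin{equation}\label{assumption}
\int_0^1(p_0^0-T)+\|m_1\|<\gamma u,
\end{equation}
which we assume from now on.

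On $(0,1)$ define
\[ P(x)=\esssup_{0<a<1}p_0(a,x),\qquad Q(y)=\min\Big\{T(y),\ \essinf_{0<a<1-y}p_1(a,y+a)\Big\}. \]
Extend $P,Q,T$ by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$. Then $Q\le T\le P$. By \eqref{T2}, for a.e.\ $(y,a)$,
\begin{equation}\label{sumset}
Q(y)>0,\ \omega(a)>0\quad\Longrightarrow\quad P(y+a)\ge\min\{1,Q(y)+\omega(a)\}.
\end{equation}
Let $A=\spt\omega$. This closed set contains $0$ and has no isolated points. By continuity of translation in $L^1$, we have $Q\le P(\cdot+a)$ a.e.\ for \emph{every} $a\in A$.

Write $N=P-Q$ and $N[y,x]=\int_y^xN$. Let $\pi(a,x)=x$ and $\pi'(a,x)=x-a$. We have $\partial_ap_0\le m_1$, $(\partial_a+\partial_x)p_1\ge-m_1$ and $p_0^0-p_1^0\le2(p_0^0-T)$. Integrating the first two inequalities along lines gives
\begin{equation}\label{cost}
N\,dx\lesssim(p_0^0-T)\,dx+\pi_*m_1+\pi'_*m_1.
\end{equation}
With \eqref{twosided} and \eqref{assumption}, this yields
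\begin{equation}\label{budget}
N[0,1]\lesssim u,\qquad\int_0^{1-a}\big(P(\cdot+a)-Q\big)\lesssim u\quad(0\le a\le1).
\end{equation}

\subsection{Bounds via Mann's theorem}

\begin{lemma}\label{mann}
Let $P,Q:\R\to[0,1]$ and $\omega:[0,\infty)\to[0,1]$ be any measurable functions satisfying \eqref{sumset}. Suppose that $\int_0^r\omega\ge\lambda r$ for $0\le r\le\ell$, where $\lambda,\ell>0$. If $y\in\spt Q$, $x\in\spt(1-P)$ and $y\le x$, then
\[ \int_y^x(P-Q)\ge\lambda\min\{x-y,\ell\}. \]
\end{lemma}

\begin{proof}
Let $\mathcal L=\spt Q$ and $\mathcal R=\spt(1-P)$. By \eqref{sumset} and continuity of translation,
\[ P(z+\cdot)\ge\omega\ \text{ a.e. if }z\in\mathcal L,\qquad 1-Q(z-\cdot)\ge\omega\ \text{ a.e. if }z\in\mathcal R. \]
At a Lebesgue point $z\in\mathcal L\cap\mathcal R$ of $P$ and $Q$, these give $P(z)-Q(z)\ge\lambda$ if $Q(z)=0$ or $P(z)=1$. At almost every other such point the same follows from \eqref{sumset}, since $\{\omega>\lambda-\epsilon\}$ has positive lower density at $0$. As $\min\{r,\ell\}$ is subadditive in $r$, it suffices to treat each component of $(y,x)\setminus(\mathcal L\cap\mathcal R)$. So assume that $(y,x)$ misses $\mathcal L\cap\mathcal R$.

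For $z\in\mathcal L\cap[y,x)$, let $z'=\min(\mathcal R\cap[z,x])$ and $z''=\inf((\mathcal L\cap(z',x])\cup\{x\})$. Then $P=1$ on $(z,z')$ and $Q=0$ on $(z',z'')$, so
\[ \int_z^{z''}(P-Q)\ge\int_0^{z'-z}\omega+\int_{z'-z}^{z''-z}\omega\ge\lambda\min\{z''-z,\ell\}. \]
If $z>y$ then $z''>z$. If $z''>z$, the iterates of $z\mapsto z''$ reach or converge to $x$, because any other limit would lie in $\mathcal L\cap\mathcal R$. Start from $z=y$ and sum. If $y''=y$, start instead from points of $\mathcal L$ decreasing to $y$.
\end{proof}

We also need a shifted version. Let $J$ be a closed interval of length $\ell$ with $w=\int_J\omega>0$. Call a minimiser $b$ of $U(a)-\frac{w}{2\ell}a$ on $J$ a \emph{base point} of $J$. At least half of the mass $w$ lies to the right of $b$, so $U(b+r)-U(b)\ge\frac w{2\ell}r$ for $0\le r\le\ell$. Thus $b\in A$. Applying Lemma~\ref{mann} to $P(\cdot+b)$, $Q$ and $\omega(\cdot+b)$ gives
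\begin{equation}\label{shifted}
\int_y^{x-b}\big(P(\cdot+b)-Q\big)\ge\frac w{2\ell}\min\{x-b-y,\ell\}
\end{equation}
whenever $y\in\spt Q$, $x\in\spt(1-P)$ and $x\ge y+b$.

Let $\nu>0$ be a small constant depending only on $d$, to be fixed in Lemma~\ref{cluster}. Implicit constants will not depend on $\nu$, and $c$ is chosen last, so that $u/(\nu\sigma)$ is as small as we please. Let $\rho\in[0,\nu/2]$ be the least $r\ge0$ such that
\begin{equation}\label{dense}
|(A+[0,r])\cap[0,x]|\ge\nu x\qquad\text{for all }0\le x\le\tfrac12.
\end{equation}

\begin{lemma}\label{layer}
Let $r\in A$ with $r>0$ and $r\ge\rho$. Then
\begin{align*}
\int_{x-r}^xQ&\ge\frac{\theta r}2-\frac{5r}{\nu x}N[0,x]-N[x-2r,x]&&(r\le x\le1),\\
\int_x^{x+r}(1-P)&\ge\frac{\theta'r}2-\frac{5r}{\nu(1-x)}N[x,1]-N[x,x+2r]&&(0\le x\le1-r).
\end{align*}
\end{lemma}

\begin{proof}
Define continuous functions
\[ \bar Q(y)=\int_{y-r}^yQ,\qquad\bar P(y)=\max_{0\le e\le r}\int_{y-e-r}^{y-e}P. \]
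Then $\bar Q(y)\le\bar P(y+a)$ for $a\in A+[0,r]$. Since $r\in A$, we have $\int_{y-e-r}^{y-r}Q\le\int_{y-e}^yP$, and hence
\[ 0\le\bar P(y)-\bar Q(y)\le N[y-2r,y]. \]
By \eqref{twosided} and pigeonholing, some $y\in[0,x/2]$ has $\bar Q(y)\ge\frac rx(\frac{\theta x}2-N[0,x])$. For $\bar P(x)<t<\bar Q(y)$, apply Lemma~\ref{mann} to the indicator functions of $\{\bar P>t\}$, $\{\bar Q>t\}$ and $A+[0,r]$. Integrating in $t$ gives
\[ \frac{\nu x}2\big(\bar Q(y)-\bar P(x)\big)\le\int_y^x(\bar P-\bar Q)\le2rN[0,x]. \]
The first inequality follows. For the second, replace $(P,Q,T)(x)$ by $(1-Q,1-P,1-T)(1-x)$. This preserves \eqref{sumset} and interchanges $\theta$ and $\theta'$.
\end{proof}

\subsection{The first cluster of branching times}
If $\rho>0$, define
\[ \zeta=\max(A\cap[0,\rho]),\qquad h=\min\big((A\cap[\rho,1])\cup\{1\}\big),\qquad w=U(\zeta). \]
Since $A$ misses $(\zeta,h)$, we have $uh\le w\le\zeta$. Let $b$ be a base point of $[0,\zeta]$. Then $U(b)\le b/2$, so
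\begin{equation}\label{smallb}
b\le2(\zeta-w).
\end{equation}

\begin{lemma}\label{cluster}
If $\rho>0$, then $\zeta\sim w\sim uh$.
\end{lemma}

\begin{proof}
We first show that $\rho\lesssim\nu h$. This is clear if $h\ge1/100$, so suppose $h<1/100$. Call an interval $J\subseteq[\frac1{20},\frac9{10}]$ of length $h$ \emph{good} if $\int_{3J}N\le\sigma h/8$. By Lemma~\ref{layer} and \eqref{budget}, good intervals satisfy
\begin{equation}\label{good}
\int_JQ\gtrsim\sigma h,\qquad\int_J(1-P)\gtrsim\sigma h.
\end{equation}
In any disjoint family of such intervals, all but $O(u/(\sigma h))$ are good.

Condition \eqref{dense} fails for $r=\rho/2$ and some $x\le\frac12$. Then $r<\nu x$, and a greedy covering of $A\cap[0,x]$ uses at most $2\nu x/r$ intervals $[a,a+r]$ with $a\in A\cap[0,x]$. One of them has $\omega$-mass at least $ur/(2\nu)$. Let $b'\le0.51$ be its base point. For $\gtrsim1/h$ points $y\in3h\Z\cap[0.1,0.3]$, both $[y-h,y]$ and $[y+b'+h,y+b'+2h]$ are good. For each such $y$, \eqref{shifted} gives
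\[ \int_{y-h}^{y+2h}\big(P(\cdot+b')-Q\big)\gtrsim\frac{u\rho}{\nu}. \]
Summing and using \eqref{budget} proves $\rho\lesssim\nu h$.

Next put
\[ S=N+\sum_{a\in\{b,\zeta\}}\big(P(\cdot+a)-Q\big)\mathbf 1_{[0,1-a]}. \]
There is an interval $J$ with $|J|\sim h$ which satisfies \eqref{good} and $\int_JS\lesssim uh$. Indeed, take $J=[0,1]$ if $h\ge1/100$, and otherwise pigeonhole among good intervals. Divide $J$ into open cells with lengths in $[\zeta,2\zeta]$. There are $\gtrsim1/\nu$ of them.

Call a cell \emph{mixed} if it meets both $\spt Q$ and $\spt(1-P)$. By \eqref{shifted}, $S$ has integral at least $w/2\ge uh/2$ over the convex hull of two mixed cells at distance at least $2\zeta$. So only $O(1)$ cells are mixed. Fix $\nu$ small enough that some cell is not mixed. On such a cell, $Q=0$ or $P=1$.

For $[y,y+\zeta]\subseteq J$, let $\phi(y)=\int_y^{y+\zeta}Q$. Since $|\phi'(y)|\le S(y)+N(y+\zeta)$, the oscillation of $\phi$ is $O(uh)$. If no cell had $P=1$, then $\phi$ would vanish somewhere, so $\phi\lesssim uh$. Also $Q$ would vanish on all but $O(1)$ cells, giving $\int_JQ\lesssim uh$, contrary to \eqref{good}. Symmetrically, some cell has $Q=0$. Thus $\phi$ takes the value $0$ and a value at least $\zeta-O(uh)$, so $\zeta\lesssim uh$.
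\end{proof}

\subsection{The gain from one period}
Set $\zeta=0$ if $\rho=0$. Let $m'$ be the restriction of $m_1$ to $\{a<\zeta\}$, and let $m''=m_1-m'$. On $(0,1)$ define the positive measure
\[ \Gamma=(p_0^0-T)\,dx+\pi_*m'+\tfrac12(\pi_*m''+\pi'_*m''). \]
By \eqref{assumption} and \eqref{cost},
\begin{equation}\label{local}
\|\Gamma\|<\gamma u,\qquad N[y,x]\lesssim\Gamma\big((y,x+\zeta)\big).
\end{equation}

\begin{lemma}\label{zone}
Suppose $\rho>0$. There is $\kappa\sim uh$ such that the following holds. Let $0\le y<z<x\le1$ and $\mu>0$, with $\int_y^zT\ge\mu$ and $\int_z^x(1-T)\ge\mu$. Then
\begin{enumerate}
\item[(i)] $N[y,x]+(\zeta-w)\gtrsim\min\{\mu,uh\}$;
\item[(ii)] if $\mu\ge\kappa$, then $\Gamma((y,x))\ge\gamma\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), by \eqref{smallb} we may assume that $N[y,x]<\mu/2$ and $b<\mu/2$. Then $[y,z-\mu/2]$ meets $\spt Q$, and $[z+\mu/2,x]$ meets $\spt(1-P)$. By \eqref{shifted} and Lemma~\ref{cluster}, $N[y,x]+b\gtrsim\min\{\mu,uh\}$. Now use \eqref{smallb}.

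For (ii), suppose that $\Gamma((y,x))<\gamma\zeta$, so that $N[y,x]\lesssim\zeta$. Let $P_1=\esssup_{a<\zeta}p_0(a,\cdot)$, extended as $P$ was. Then $T\le P_1\le P$, and \eqref{sumset} holds for $P_1$, $Q$ and $\omega\mathbf 1_{[0,\zeta]}$. So \eqref{shifted} holds for $P_1$ and the interval $[0,\zeta]$, while $\int_y^{x-b}(P_1(\cdot+b)-Q)\lesssim\zeta$.

Consider the cells of the grid $2n\zeta\Z$ contained in $(y,x)$. As in Lemma~\ref{cluster}, all but $O(1)$ of them have $Q=0$ or $P_1=1$. The integral of $P$ over all cells with $Q=0$ is $O(\zeta)$. So is the integral of $1-T$ over all cells with $P_1=1$. Take $\kappa$ to be a large multiple of $uh$. Then $(y,z)$ contains a cell $(\alpha,\alpha+2n\zeta)$ on which $P_1=1$. Also $(z,x)$ contains $\gtrsim\kappa/\zeta$ cells with $Q=0$, and one of these, say $(\beta-n\zeta,\beta+n\zeta)$, satisfies
\begin{equation}\label{empty}
\int_{\beta-n\zeta}^{\beta+n\zeta}P<\frac wd.
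\end{equation}

Let $\Omega=\{(a,t):0<a<\zeta,\ \beta-n\zeta+na<t<\beta+n\zeta\}$. Lines of speed $0,\dots,n$, followed backwards in time, stay in $\Omega$. Choose $0=s_d<s_n<\dots<s_1<\zeta$ with $U(s_j)=(d-j)w/d$. We claim that $p_j=0$ on $\Omega\cap\{a>s_j\}$ for $j=n,\dots,1$.

Suppose this holds for all larger indices. By \eqref{T1}, $p_j$ is nonincreasing along lines of speed $j$ in $\Omega\cap\{a>s_{j+1}\}$. If the claim fails for $j$, then on a set of lines $t=t_0+ja$ of positive measure, $p_j>0$ for $s_{j+1}<a<s_j$. On almost every such line, \eqref{T2} gives $P(t_0+ja)\ge\omega(a)$ for a.e.\ such $a$. This contradicts \eqref{empty}, and proves the claim.

For $1\le j\le n$, let $\varphi_j$ be the indicator function of $\{\alpha+ja<t<\beta+na\}$. Then $\varphi_j\ge\varphi_{j+1}$ and $(\partial_a+j\partial_t)\varphi_j\ge0$. Test the equation $(\partial_a+j\partial_t)p_j=m_{j+1}-m_j$ against smooth approximations of $\varphi_j$, and sum over $j\ge1$. The measures $m_2,\dots,m_n$ appear with a favourable sign. With $\mu_1=m_1((0,\zeta)\times(\alpha,\beta+n\zeta))$, we get
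\[ \sum_{j\ge1}\int_\alpha^\beta p_j^0\le\mu_1+\sum_{j\ge1}\int_{\alpha+j\zeta}^{\beta+n\zeta}p_j(\zeta-,t)\,dt. \]
On $(\alpha,\alpha+n\zeta)$ use $p_j\le1$. On $(\beta,\beta+n\zeta)$ the integrands vanish by the claim. In between, $p_j(\zeta-,\cdot)\le P_1$ by \eqref{T2}, since $\omega$ has positive mass just to the left of $\zeta$. As $P_1=1$ on $(\alpha,\alpha+n\zeta)$ and $\int_\alpha^\beta P_1\le\int_\alpha^\beta p_0^0+\mu_1$, it follows that
\[ \sum_{j\ge1}\int_\alpha^\beta p_j^0\le\mu_1+\frac{n(n-1)}2\zeta+n\Big(\int_\alpha^\beta p_0^0+\mu_1-n\zeta\Big). \]
This rearranges to $\int_\alpha^\beta(p_0^0-T)+\mu_1\ge\gamma\zeta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{transporttheorem}}
Let $D(x)=\Gamma([0,x])-\gamma ux$. This function is right-continuous and upper semicontinuous, with $D(0)=0$ and $D(1)<0$.

Suppose first that $\rho=0$. Let $x_*$ be the last point with $D\ge0$, and let $y_*=\inf\{y>x_*:D(y)\le D(1)\}$. Then $D(y_*)<0$. For $x\in(x_*,y_*)$ we have $D(1)<D(x)<0$, so $N[0,x]\lesssim ux$ and $N[x,1]\lesssim u(1-x)$. Letting $r\to0$ through $A$ in Lemma~\ref{layer} gives
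\[ \min\{Q,1-P\}\ge\frac\sigma3-2N\qquad\text{a.e. on }(x_*,y_*). \]
Where $N\ge\sigma/(16d)$, the density of $\Gamma$ is at least $\gamma u$, by \eqref{local}. Elsewhere in $(x_*,y_*)$ we have $p_0^0\le P<1$ and $p_n^0\ge T-n(p_0^0-T)\ge Q-nN>0$. There \eqref{timezero} gives $p_j^0-p_{j+1}^0\ge u$ for all $j$, so $p_0^0-T\ge\gamma u$. Hence $D(y_*)\ge D(x_*)\ge0$, a contradiction.

Now let $\rho>0$. Put $M=C_1uh$, where $C_1=C_1(d)$ is large, and put
\[ L=M/\theta,\qquad\epsilon_0=\gamma(\zeta-uh)\ge\gamma(\zeta-w). \]
As $c$ is small, $M$ is much smaller than $\theta\theta'h$, and $L$ is much smaller than $\theta'h$. Call $x\in[0,1]$ a \emph{front} if $\int_x^{x+r}T\ge\theta r$ for $0\le r\le L$. The fronts form a closed set containing $0$. We use two observations.

\smallskip\noindent(a) \emph{A closed interval $J\subseteq[0,1]$ with $\int_JT\ge2M/\theta'$ and $\int_J(1-T)\le\kappa$ contains a front.} Indeed, $\int_0^x(T-\theta)$ increases by at least $M=\theta L$ across $J$, so its minimiser on $J$ is a front.
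\smallskip

Let $X$ be the closed interval of those $x\in[0,1]$ such that $D\ge-3\gamma uh$ on $[0,x]$. If $x\in X$ and $D(x)\ge0$, then $X$ contains $[x,x+3h]\cap[0,1]$.

\smallskip\noindent(b) \emph{Suppose that $x\in X$, $x+h\le1$, $D(x)\ge0$, and $D\le\gamma\zeta$ on $X\cap[x,1]$. Then}
\[ \Gamma\big((x-h,x+3h)\big)\lesssim uh,\qquad\int_x^{x+h}T\ge\frac{\theta h}4,\qquad\int_x^{x+h}(1-T)\ge\frac{\theta'h}4. \]
The first bound is immediate from Lemma~\ref{cluster}. By \eqref{local} we also have $N[0,x+h]\lesssim u(x+h)$ and $N[x,1]\lesssim u(1-x)$. The other two bounds now follow from Lemma~\ref{layer} with $r=h$, or from \eqref{twosided} if $h=1$.
\smallskip

Let $x_0$ be the last front in $X$ with $D\ge\epsilon_0$. If there is none, let $x_0=0$.

\smallskip\noindent\emph{Step 1: $D<\gamma\zeta$ on $X\cap[x_0,1]$.} Otherwise let $x$ be the last point there with $D(x)\ge\gamma\zeta$. Since $D(1)<0$, we have $x+h<1$. Right-continuity gives $D(x)=\gamma\zeta$, so (b) applies. Thus $[x,x+h]$ contains $\gtrsim\sigma h/M$ consecutive intervals, each with $\int T=2M/\theta'$. If all but the first had $\int(1-T)>\kappa$, then Lemma~\ref{zone}(ii), applied to disjoint consecutive pairs, would contradict the first bound in (b). So by (a) there is a front $x'\in(x,x+h]$. It lies in $X$ and has $D(x')\ge\epsilon_0$, contrary to the choice of $x_0$.

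\smallskip\noindent\emph{Step 2: moving by one period.} Let $x_k=x_0+kh$. Let $L_k$ be the largest $r\le L$ with $\int_{x_k}^{x_k+r}T\le M$, and put
\[ e_k=\Gamma\big((x_k,x_k+L_k+\zeta)\big),\qquad E_k=\sum_{i<k}e_i. \]
We have $Q\le P(\cdot+h)$, and $N[x_k,x_k+L_k]\lesssim e_k$. Since $x_0$ is a front, induction on $k$ gives
\begin{equation}\label{copy}
\int_{x_k}^{x_k+r}P\ge\theta r-O(E_k)\qquad(0\le r\le L).
\end{equation}
In the inductive step for $r>L_k$, one uses $\int_{x_k}^{x_k+L_k}T=M\ge\theta r$. We claim that whenever $x_k\le1$,
\begin{equation}\label{chain}
x_k\in X,\qquad D(x_k)\ge D(x_0)+E_k+k\epsilon_0.
\end{equation}

Assume this for $k$, and let $x_{k+1}\le1$. Then $x_{k+1}\in X$. By Step~1, $E_k+e_k\lesssim uh$. If $C_1$ is large enough, \eqref{copy} therefore gives $\int_{x_k}^{x_k+L_k}T\ge\kappa$. By (b), the interval $J=(x_k+L_k+\zeta,x_{k+1})$ satisfies $\int_JT\ge\theta h/8$ and $\int_J(1-T)\ge\theta'h/8$. Choose $z\in J$ with $\int_{\inf J}^zT=\kappa$.

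Suppose that $\int_z^{x_{k+1}}(1-T)<\kappa$. Then $\int_{\inf J}^z(1-T)\ge\kappa$, so $\Gamma((x_k,z))\ge\gamma\zeta$ by Lemma~\ref{zone}(ii). By (a), $[z,x_{k+1}]$ contains a front, and at this front $D\ge\epsilon_0$. This contradicts the choice of $x_0$. Hence $\int_z^{x_{k+1}}(1-T)\ge\kappa$, and Lemma~\ref{zone}(ii) gives $\Gamma(J)\ge\gamma\zeta$. Thus $D(x_{k+1})\ge D(x_k)+e_k+\epsilon_0$, which proves \eqref{chain}.

\smallskip\noindent\emph{Step 3: the last interval.} Choose $k$ with $\ell:=1-x_k\in[0,h)$. Then $x_k>0$, so \eqref{chain} gives $D(x_k)\ge E_k+\epsilon_0$. Since $D(1)<0$,
\begin{equation}\label{last}
E_k+\epsilon_0+\Gamma\big((x_k,1)\big)<\gamma u\ell.
\end{equation}
In particular $\ell>0$. Let $r=\min\{\ell/2,L\}$ and $\mu=\min\{\sigma\ell/4,\kappa\}$. By \eqref{copy}, \eqref{last} and \eqref{twosided},
\[ \int_{x_k}^{x_k+r}T\ge\theta r-O(u\ell)\ge\mu,\qquad\int_{x_k+r}^1(1-T)\ge\mu. \]
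If $\mu=\kappa$, then Lemma~\ref{zone}(ii) gives $\Gamma((x_k,1))\ge\gamma uh$, contradicting \eqref{last}. Otherwise Lemma~\ref{zone}(i) and \eqref{last} give $u\ell\gtrsim\sigma\ell$, which is false for small $c$. \qed

\section{Converting transport bounds to lower bounds for Furstenberg sets}\label{conversion}
We use the discretised theorem of Ren and Wang \cite[Theorem~4.1]{RW}, in its dual form (see also \cite{OPY}).

\begin{theorem}[Ren--Wang]\label{renwang}
Let $0<q\le1$, $0<\tau\le2$ and $\epsilon'>0$. There is $\epsilon>0$ such that the following holds for small $\Delta$. Let $\mathcal L$ be a set of affine functions whose coefficients form a $(\Delta,\tau,\Delta^{-\epsilon})$-Frostman subset of a fixed ball. For each $\ell\in\mathcal L$, let $\Theta_\ell\subseteq[0,1]$ be a $(\Delta,q,\Delta^{-\epsilon})$-Frostman set. Then
\[ |\{(t,\ell(t)):\ell\in\mathcal L,\ t\in\Theta_\ell\}|_\Delta\ge\Delta^{\epsilon'-q-\min\{\tau,(\tau+q)/2,1\}}. \]
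\end{theorem}

Let $c_d=c/d$, with $c$ as in Theorem~\ref{transporttheorem}. The discretised form of Theorem~\ref{main} is as follows.

\begin{proposition}\label{discrete}
Let $\F\subseteq C^d([0,1])$ be bounded and $d$-transversal, and let $0<u\le1$ and $0<v<d$. For $\delta$ in a sequence tending to $0$, let $\F_\delta\subseteq\F$ be a $(\delta,v,\delta^{-o(1)})$-Frostman set. For each $f\in\F_\delta$, let $\Theta_f\subseteq[0,1]$ be a $(\delta,u,\delta^{-o(1)})$-Frostman set. If
\[ |\{(\xi,f(\xi)):f\in\F_\delta,\ \xi\in\Theta_f\}|_\delta\lesssim\delta^{-\alpha}, \]
then $\alpha$ is at least the right-hand side of \eqref{mainbound}.
\end{proposition}

We assume its hypotheses in the next two subsections. Constants may now depend on $\F$.

\subsection{The entropy function}
Choose $f$ uniformly from $\F_\delta$, and then $\xi$ uniformly from $\Theta_f$. Put $\xi_a=\delta^a\lfloor\delta^{-a}\xi\rfloor$. For $z$ in the convex cone
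\[ \C=\{(a;b_0,\dots,b_n)\in\R^{d+1}:0\le b_j-b_{j+1}\le a\text{ for }0\le j<n\}, \]
define the random variable
\[ Z(z)=\big(\xi_a,\ \lfloor\delta^{-b_0}f(\xi_a)\rfloor,\dots,\lfloor\delta^{-b_n}f^{(n)}(\xi_a)\rfloor\big). \]
If $z\in\C$, $f,g\in\F$ and $|t-t'|\lesssim\delta^a$, then
\begin{equation}\label{taylor}
|(f-g)^{(j)}(t)|\lesssim\delta^{b_j}\ \ \forall j\le n\quad\Longrightarrow\quad|(f-g)^{(j)}(t')|\lesssim\delta^{b_j}\ \ \forall j\le n.
\end{equation}
This follows from Taylor's theorem, since $\|f-g\|_{C^d}\lesssim\delta^{b_n}$ by \eqref{transversal}, and $b_i+(i-j)a\ge b_j$ for $i\ge j$.

Say that one variable \emph{determines} another if it does so up to $O(1)$ possibilities. Two variables are \emph{equivalent} if each determines the other. Let $z,z'\in\C$. By \eqref{taylor}, the pair $(Z(z),Z(z'))$ is equivalent to $Z(z\vee z')$, where $\vee$ is the coordinatewise maximum. If $z\le z'$, then $Z(z')$ determines $Z(z)$, and each value of $Z(z)$ allows $O(\delta^{-\|z-z'\|_1})$ values of $Z(z')$.

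Every outcome has probability $\gtrsim\delta^{d+1}$. Given finitely many $z$, dyadic pigeonholing therefore yields an event of probability $\delta^{o(1)}$ on which, for each of these $z$, the values taken by $Z(z)$ have comparable probabilities. Condition on this event, let the finite set increase slowly to a dense subset of $\C$, and pass to a subsequence. We obtain a function $H$ such that, for every $z\in\C$,
\begin{equation}\label{uniform}
Z(z)\text{ takes at most }\delta^{-H(z)-o(1)}\text{ values, each with probability at most }\delta^{H(z)-o(1)}.
\end{equation}
This passes from the dense set to all $z$ by the previous paragraph. It also holds for any variable equivalent to $Z(z)$. It implies that $H(z)$ is the limit of the Shannon entropy of $Z(z)$ divided by $\log(1/\delta)$.

The function $H$ is nondecreasing and $1$-Lipschitz in each variable. By submodularity of entropy,
\[ H(z\vee z')+H(z\wedge z')\le H(z)+H(z')\qquad\text{if }z,z',z\wedge z'\in\C. \]
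So its mixed second derivatives are nonpositive distributions inside $\C$. It does not depend on $b_j$ where $b_j<0$. Also $H(0)=0$, and $H(0;x,\dots,x)\ge vx$ for $0\le x\le1$.

Along a further subsequence, the normalised conditional entropy of $\xi_a$ given $f$ converges to a nondecreasing $1$-Lipschitz function $U(a)$, with $U(0)=0$. With probability $1-o(1)$, the function $f$ has retained a proportion $\delta^{o(1)}$ of $\Theta_f$. Hence $U(a)\ge ua$ on $[0,1]$. Put $\omega=U'$. Since $(f,\xi_a)$ determines $Z(a;b)$, and conditioning reduces entropy, we have $\partial_aH\ge\omega$.

\subsection{The transport system}
Let $z(a,x)=(a;x,x-a,\dots,x-na)$ and $G(a,x)=H(z(a,x))$ for $a\ge0$.

\begin{lemma}\label{trace}
There are functions $q,p_0,\dots,p_n$ of $(a,x)$, with values in $[0,1]$, such that \eqref{T1} holds and
\begin{equation}\label{gradient}
\partial_xG=\sum_jp_j,\qquad\partial_aG=q-\sum_jjp_j,\qquad q\ge\omega,\qquad p_j=0\text{ for }x<ja.
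\end{equation}
Moreover, along some sequence $\eta\to0$, for a.e.\ $(a,x)$,
\begin{equation}\label{blowup}
\frac{H(z(a,x)+\eta y)-H(z(a,x))}{\eta}\longrightarrow qy_a+\sum_jp_jy_j
\end{equation}
locally uniformly in $y=(y_a;y_0,\dots,y_n)\in\C$.
\end{lemma}

\begin{proof}
Let $H_\epsilon(z)=\int H(z+\epsilon y)\chi(y)\,dy$, where $\chi$ is a smooth probability density compactly supported inside $\C$. For $y\in\C$, let $q^{\epsilon,y}$ and $p_j^{\epsilon,y}$ be $\partial_aH_\epsilon$ and $\partial_{b_j}H_\epsilon$ evaluated at $z(a,x)+y$. By the chain rule,
\begin{equation}\label{identity}
-\sum_{i\ge j}(\partial_a+i\partial_x)p_i^{\epsilon,y}=\sum_{i\ge j}|\partial_a\partial_{b_i}H_\epsilon|+\sum_{l<j\le i}(i-l)|\partial_{b_l}\partial_{b_i}H_\epsilon|,
\end{equation}
because the terms with $i,l\ge j$ cancel in pairs. The left-hand side is the divergence of a bounded vector field. So every mixed second derivative of $H_\epsilon$, evaluated at $z(a,x)+y$, is bounded in $L^1$ on bounded sets of $(a,x)$, uniformly in $\epsilon$ and $y$.

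We can pass from $z(a,x+y_j)$ to $z(a,x)+y$ within $\C$ without changing $b_j$. We can pass from $z(a+y_a,x)$ to the same point without changing the first coordinate. Only mixed derivatives enter, so locally in $L^1(da\,dx)$,
\[ \|p_j^{\epsilon,y}(a,x)-p_j^{\epsilon,0}(a,x+y_j)\|+\|q^{\epsilon,y}(a,x)-q^{\epsilon,0}(a+y_a,x)\|\lesssim|y|. \]
Along a sequence $\epsilon\to0$, for a.e.\ $y$, the vector $(q^{\epsilon,y},p^{\epsilon,y})$ converges locally in $L^1$ to $\nabla H(z(\cdot)+y)$. Taking $y$ small shows that $(q^{\epsilon,0},p^{\epsilon,0})$ is Cauchy. Its limit $(q,p)$ satisfies \eqref{gradient}, and satisfies \eqref{T1} by \eqref{identity}.

The same estimate shows that $\nabla H(z(a,x)+\eta y)\to(q,p)(a,x)$ locally in $L^1(da\,dx\,dy)$ as $\eta\to0$. Along a subsequence this holds locally in $L^1(dy)$ for a.e.\ $(a,x)$. Since $H$ is Lipschitz, \eqref{blowup} follows.
\end{proof}

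\begin{lemma}\label{constraint}
The functions $p_j$ satisfy \eqref{T2}.
\end{lemma}

\begin{proof}
Fix $(a,x)$ at which \eqref{blowup} holds, $q\ge\omega(a)>0$ and $p_{j+1}>0$. Put $\tau=p_j+p_{j+1}$. Choose $y\in\C$ with $y_a=y_j-y_{j+1}=3$, and with all other differences $y_i-y_{i+1}$ equal to $1$. Let $\Delta=\delta^\eta$ and $z=z(a,x)+\eta y=(a';b)$. With $\mathbf e_a,\mathbf e_0,\dots,\mathbf e_n$ the coordinate vectors, put
\[ z_{r,s}=z+\eta r(\mathbf e_j+\mathbf e_{j+1})+\eta s\,\mathbf e_a\quad(0\le r,s\le1),\qquad z'=z+\eta(\mathbf e_a+\mathbf e_j). \]
All these points lie in $z(a,x)+\eta\C$. By \eqref{blowup},
\begin{equation}\label{increments}
H(z_{r,s})-H(z)=\eta(\tau r+qs)+o(\eta),\qquad H(z')-H(z)=\eta(q+p_j)+o(\eta).
\end{equation}

For each value of $Z(z)$, fix a function $f_0$ giving that value. Define
\[ t=\delta^{-a'}(\xi-\xi_{a'}),\qquad\ell_f(t)=\delta^{-b_j}\big((f-f_0)^{(j)}(\xi_{a'})+\delta^{a'}t\,(f-f_0)^{(j+1)}(\xi_{a'})\big). \]
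The coefficients of $\ell_f$ are bounded, since $b_j=b_{j+1}+a'$. The other differences $b_i-b_{i+1}$ equal $a'-2\eta$, and $a'\ge3\eta$. So Taylor's theorem gives
\[ \delta^{-b_j}(f-f_0)^{(j)}(\xi)=\ell_f(t)+O(\Delta). \]
By \eqref{taylor}, once $Z(z)$ is given:
\begin{itemize}
\item $Z(z_{r,s})$ is equivalent to the $\Delta^r$-square containing the coefficients of $\ell_f$, together with the $\Delta^s$-interval containing $t$;
\item $Z(z')$ is equivalent to the $\Delta$-square containing $(t,\ell_f(t))$.
\end{itemize}

Pair each of these geometric variables with $Z(z)$, and let $(r,s)$ range over a fine finite grid. Call an outcome \emph{typical} if the value of each variable has probability $\delta^{H+o(1)}$, for the corresponding value of $H$. By \eqref{uniform}, outcomes are typical with probability $1-o(1)$. Fix a value of $Z(z)$ given which this probability is at least $1/2$. Keep those $\Delta$-squares of coefficients given which it is at least $1/4$. These carry at least a quarter of the conditional probability.

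By \eqref{uniform} and \eqref{increments}, the kept squares form a $(\Delta,\tau,\Delta^{-\epsilon})$-Frostman set. For each of them, the $\Delta$-intervals containing typical $t$ form a $(\Delta,q,\Delta^{-\epsilon})$-Frostman set. The typical points $(t,\ell_f(t))$ meet at most $\Delta^{-q-p_j-\epsilon}$ squares. Here $\epsilon$ can be made arbitrarily small by choosing first the grid, then $\eta$, and then $\delta$. Theorem~\ref{renwang} gives $p_j\ge\min\{\tau,(\tau+q)/2,1\}$. Since $p_j<\tau$, this means $p_j\ge\min\{1,p_{j+1}+q\}$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition~\ref{discrete}]
By Lemmas~\ref{trace} and~\ref{constraint}, the $p_j$ form a transport system with rate $\omega$, and $\int_0^xT=G(0,x)/d\ge vx/d$. For $y\in(0,1)$, consider
\[ a\mapsto G(a,y)-\int_0^y\sum_{j\ge1}p_j(a,x)\,dx. \]
Its initial value is $\int_0^yp_0^0$. By \eqref{T1} and \eqref{gradient}, for a.e.\ $y$ its derivative is $q(a,y)\,da+m_1(da\times(0,y))$. Integrating and letting $y\to1$ gives
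\[ G(1,1)\ge U(1)+\int_0^1p_0^0+\|m_1\|. \]
The $\delta$-square containing $(\xi,f(\xi))$ determines $Z(z(1,1))$, so $\alpha\ge G(1,1)$. Also $U(1)\ge u$. Now apply Theorem~\ref{transporttheorem} with $\theta=v/d$, and with $\min\{u,c_dv,c_d(d-v)\}$ in place of $u$.
\end{proof}

\begin{proof}[Proof of \eqref{mainbound} and the lower bound in Corollary~\ref{circles}]
The case $v=0$ is trivial. Let $0<u'<u$, $0<v'<v$ and $\alpha>\dim F$. We may assume that $I=[0,1]$ and that $\F$ is bounded, with $\dim\F>v'$. By \eqref{transversal}, $\F$ is bi-Lipschitz to a subset of $\R^d$.

The discretisation is standard; see the proof of \cite[Proposition~3.1]{GHORT}. Cover $F$ by small dyadic squares, with at most $2^{k\alpha}$ of side $2^{-k}$. By pigeonholing, for some large $k$, the squares of side $\delta=2^{-k}$ meet the graph of $f$ in $u'$-dimensional Hausdorff content $\gtrsim k^{-2}$, for all $f$ in a set of $v'$-dimensional content $\gtrsim k^{-2}$. A bounded set of $s$-dimensional content $\lambda$ contains a $(\delta,s,O(1/\lambda))$-Frostman set with $O(\delta^{-s})$ points \cite{FO}. So Proposition~\ref{discrete} applies with $u'$, $v'$ and $\alpha$. Taking limits proves \eqref{mainbound}.

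Sine waves and cinematic curves satisfy the determinant condition from the introduction with $d=3$. So do short circular arcs after a rotation, since height, slope and curvature at a point are local coordinates for circles. By countable stability of Hausdorff dimension, we may restrict to one chart, with an arbitrarily small loss in $u$ and $v$.
\end{proof}

\begin{proof}[Proof of the bound in Corollary~\ref{projections}]
Suppose it fails. Choose $u$ smaller than the dimension of the exceptional set, $v<t$ and $s'>s$, such that $u\le c_d\min\{v,d-v\}$ and $s'<\frac vd+\gamma u$. Let $\mu$ be a compactly supported $v$-Frostman measure on $E$.

Pigeonholing as above gives arbitrarily small $\delta$ and a $(\delta,u,\delta^{-o(1)})$-Frostman set $\Theta$, with $|\Theta|\lesssim\delta^{-u}$, having the following property. For each $\xi\in\Theta$ there is a set $E_\xi\subseteq\spt\mu$ with $\mu(E_\xi)\ge\delta^{o(1)}$ and $|\langle E_\xi,\Psi(\xi)\rangle|_\delta\le\delta^{-s'}$. By Fubini's theorem, the points lying in at least $\delta^{o(1)}|\Theta|$ of the sets $E_\xi$ have measure at least $\delta^{o(1)}$. So they contain a $(\delta,v,\delta^{-o(1)})$-Frostman set. The functions $\langle z,\Psi(\cdot)\rangle$ form a $d$-transversal family. Proposition~\ref{discrete} with $\alpha=u+s'$ gives $s'\ge\frac vd+\gamma u$, a contradiction.
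\end{proof}

\section{Sharpness of Theorem~\ref{main} and failure of the all-range formula}\label{sharpness}
Both examples use a standard Cantor construction. Say that finite sets $X_\delta\subseteq[0,1]$ have \emph{exponent} $\alpha$ if their uniform probability measures converge weakly to Lebesgue measure as $\delta\to0$, and give mass $\lesssim r^\alpha$ to intervals of length $r\ge\delta$. If $\delta_k\to0$ fast enough, then the \emph{limit set}
\[ \bigcap_k\{x\in[0,1]:\dist(x,X_{\delta_k})\le\delta_k\} \]
has dimension at least $\alpha$. Indeed, its natural measure gives an interval of length $r\in[\delta_{k+1},\delta_k]$ mass $\lesssim\delta_k^{\alpha-1-o(1)}r$ if $r\ge\delta_k^k$, and mass $\lesssim\delta_k^{-1}r^\alpha$ otherwise. For $c\in\R^d$, write $g_c(\xi)=\sum_{j\le n}c_j\xi^j$.

The first example is a fractal version of Elekes' incidence example \cite{Elekes}; compare \cite[Section~5]{GHORT} for $d=3$.

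\begin{proof}[Proof of Proposition~\ref{example}]
Let $s=B_d(u,v)$, $N=\lfloor\delta^{-u}\rfloor$ and $M=\lfloor\delta^{-s}\rfloor$. Let $\Theta$ be the limit set of $N^{-1}\Z\cap[0,1]$, which has dimension $u$. If $s=1$, take $F=\Theta\times\R$.

Otherwise $v=\sum_{j\le n}\max\{s-ju,0\}$. If $s>ju$, let $E_j$ be the limit set of $N^jM^{-1}\Z\cap[0,1]$, and otherwise let $E_j=\{0\}$. Then $E=\prod_jE_j$ has dimension at least $v$. Let $F=\{(\xi,g_c(\xi)):\xi\in\Theta,\ c\in E\}$. At each scale $\delta=\delta_k$, this set lies within $O(\delta)$ of $N^{-1}\Z\times M^{-1}\Z$. Hence $\dim F\le u+s$.

Each vertical section of $F$ has dimension at most $s$, which gives the sharpness of Corollary~\ref{projections}. For $d=3$, the map $(\xi,y)\mapsto(2\arctan\xi,\ y/(1+\xi^2))$ takes graphs of quadratics to sine waves.
\end{proof}

In the second example the fibres branch on two separated ranges of scales. The coefficients are adapted only to the first range, and a perturbation takes care of the second.

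\begin{proof}[Proof of Theorem~\ref{counter}]
Choose $r>0$ so small that
\[ 4r+(d+1)u<1,\qquad v\le d-2dr-\frac{d(d+1)}4u. \]
For small $\delta$, let $N=\lfloor\delta^{-u/2}\rfloor$, $R=\lfloor\delta^{-r}\rfloor$ and $W=R^2N$. For integers $RN\le q<RN+N$, the numbers $t_q=W/q-R$ lie in $(-1,0]$ and have spacing $\sim1/N$. So the sets
\[ \{i/N+\delta^{1/2}t_q:1\le i\le N,\ RN\le q<RN+N\} \]
have exponent $u$. Let $\Theta$ be their limit set. Let $E_j$ be the limit set of
\[ \{x\in\delta WN^j\Z\cap[0,1]:\dist(x,\delta^{1/2}\Z)\le\delta^{1/2}/4\}. \]
These sets have exponent $1-2r-(j+1)u/2>1/2$. Hence $E=\prod_{j\le n}E_j$ has dimension at least $v$.

Fix a smooth function $\chi$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. For $c\in E$ and $\delta=\delta_k$, let $\bar c$ be the point of $\delta^{1/2}\Z^d$ nearest to $c$. Put $y_i=\lfloor\delta^{-1/2}g_{\bar c}'(i/N)\rfloor$, and let $\phi_i\in\{0,\dots,W-1\}$ be the residue of $Ry_i$ modulo $W$. Define
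\[ \Phi_{k,c}(\xi)=\delta\sum_{i=1}^N\phi_i\,\chi(N\xi-i),\qquad f_c=g_c+\sum_k\Phi_{k,c}. \]
We have $\|\Phi_{k,c}\|_{C^d}\lesssim\delta WN^d=o(\delta^{1/2})$, and $\Phi_{k,c}=\Phi_{k,c'}$ unless $|c-c'|\ge\delta^{1/2}/4$. If the $\delta_k$ are small enough, the map $c\mapsto f_c-g_c$ from $E$ to $C^d$ therefore has arbitrarily small Lipschitz constant. So $\{f_c:c\in E\}$ is $d$-transversal and has dimension at least $v$. Thus
\[ F=\{(\xi,f_c(\xi)):\xi\in\Theta,\ c\in E\} \]
is a $d$-parameter $(u,v)$-Furstenberg set.

Let $\xi\in\Theta$ and $\delta=\delta_k$, and write $\xi=i/N+\delta^{1/2}t_q+O(\delta)$. By Taylor's theorem,
\[ g_c(\xi)+\Phi_{k,c}(\xi)=g_c(i/N)+\delta(t_qy_i+\phi_i)+O(\delta). \]
Here $g_c(i/N)\in\delta W\Z+O(\delta)$, and
\[ t_qy_i+\phi_i\in(t_q+R)y_i+W\Z\subseteq\frac Wq\Z,\qquad\frac Wq\ge\frac R2. \]
The terms $\Phi_{l,c}(\xi)$ with $l>k$ sum to $O(\delta)$. Those with $l<k$ are bounded integer multiples of $\delta_l$, so their sum takes $\delta^{-o(1)}$ values. Hence $|F|_\delta\le\delta^{-o(1)}N^2(\delta R)^{-1}$, and $\dim F\le u+1-r$.
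\end{proof}

\end{document}
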